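\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bounded turning spaces without $K_4$]{Bounded Turning Spaces Without $K_4$ Have Lipschitz Dimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-degenerate bounded turning metric space is shown to have Lipschitz dimension 1 if it contains no homeomorphic copy of the complete graph $K_4$, or only boundedly many disjoint copies. No doubling condition is assumed. The case of trees answers a question of Freeman and Gartland. The conclusion fails for a compact geodesic space built from planar graphs of treewidth 3, which has Nagata dimension 1 and infinite Lipschitz dimension.
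\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz dimension of a metric space was defined by Cheeger and Kleiner \cite{CK13}, and its general theory is due to David \cite{David21}. Answering one of David's questions, Freeman \cite{Freeman22} showed that bounded turning Jordan circles and arcs have Lipschitz dimension 1. Freeman and Gartland obtained the same conclusion for \emph{doubling} bounded turning trees \cite{FG23} and for finite unions of such trees \cite{FGunions}. In \cite[Section 6]{FG23} they ask whether it holds for bounded turning trees that are not doubling. We prove that it does, and that a much weaker topological assumption suffices (see Section \ref{S:defs} for terminology).

\begin{theorem}\label{T:main}
Let $X$ be a $B$-bounded turning metric space with more than one point. Suppose that, for some $k\geq1$, the space $X$ does not contain $k$ pairwise disjoint homeomorphic copies of $K_4$. Then $X$ has Lipschitz dimension $1$. More precisely, there is a Lipschitz light map $X\to\R$ with constant $C(k)B$.
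\end{theorem}

The space $X$ need not be doubling, compact, or separable. Arcs and circles satisfy the hypothesis with $k=1$. So do trees, cacti, and series-parallel graphs, such as the diamond and Laakso graphs, in which cycles may be nested to any depth. Every finite graph satisfies it for some $k$. We single out two cases.

\begin{corollary}
Every non-degenerate bounded turning tree has Lipschitz dimension $1$.
\end{corollary}

\begin{corollary}\label{C:sp}
Every finite connected graph of treewidth at most $2$, with the path metric given by any positive edge lengths, admits a Lipschitz light map into $\R$ with a universal constant.
\end{corollary}

The two main theorems of \cite{CK13} turn Theorem \ref{T:main} into the following statement.

\begin{corollary}\label{C:embed}
A compact space as in Theorem \ref{T:main} admits a bi-Lipschitz embedding into an $L_1$ space, and is bi-Lipschitz equivalent to the limit of an admissible inverse system of graphs.
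\end{corollary}

For path metrics on series-parallel graphs, the embedding into $L_1$ is due to Gupta, Newman, Rabinovich, and Sinclair \cite{GNRS04}, and the preprint \cite{OAI26} announces it for path metrics on graphs of any bounded treewidth. Such path metrics also have Nagata dimension at most 1, uniformly \cite{Liu}. Lipschitz dimension behaves differently: the number 2 in Corollary \ref{C:sp} is optimal.

\begin{theorem}\label{T:example}
There is a compact geodesic space with Nagata dimension $1$ and infinite Lipschitz dimension. It consists of a sequence of finite planar graphs of treewidth at most $3$ joined at a single point.
\end{theorem}

Thus $K_4$ cannot be replaced by $K_5$ or $K_{3,3}$ in Theorem \ref{T:main}, even among spaces of Nagata dimension 1. Non-abelian Carnot groups were already known to have infinite Lipschitz dimension \cite{David21}, but their Nagata dimension is at least 3. On the other hand, snowflakes of spaces of Nagata dimension 1 have Lipschitz dimension 1 \cite{David23}, as do the slit carpet \cite{EJ26} and shortcut Laakso spaces \cite{BW25}. These results depend on special features of the metric, whereas Theorem \ref{T:main} applies to every bounded turning metric on the spaces it covers.

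We borrow from \cite{Freeman22} the idea of folding a curve at every scale. The difference is that our folds are chosen using only the part of the curve already traversed, so that branching causes no conflict. Cycles require two more steps. We first run two such constructions side by side to obtain a function $g$ that varies enough on every path, although it may vary too much. We then fold $g$ along the tree of components of its superlevel sets.

Section \ref{S:defs} fixes terminology. Section \ref{S:prelims} contains the folding lemma, which already handles trees, and some facts about graphs. The function $g$ is built in Section \ref{S:height}, and Theorem \ref{T:main} is proved in Section \ref{S:light}. Section \ref{S:example} proves Theorem \ref{T:example}.

\section{Basic Definitions}\label{S:defs}

We write $a\lesssim b$ if $a\leq Cb$ for a universal constant $C$. For a real function $f$ we put $\osc_Af:=\diam f(A)$. Throughout, $\eps:=10^{-4}$.

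A metric space is \emph{$B$-bounded turning} if any two distinct points $x,y$ are the endpoints of an arc of diameter at most $B\,d(x,y)$. Some authors allow a continuum in place of the arc. For complete spaces this affects only the value of $B$, because connected open subsets of a complete, locally connected metric space are arcwise connected.

An \emph{$r$-chain} is a finite sequence whose consecutive points are at distance at most $r$. Two points of a set lie in the same \emph{$r$-component} if an $r$-chain in that set joins them. A map $F:X\to Y$ is \emph{Lipschitz light} with constant $C$ if it is $C$-Lipschitz and, whenever $r>0$ and $W\subset Y$ satisfies $\diam W\leq r$, all $r$-components of $F^{-1}(W)$ have diameter at most $Cr$. The \emph{Lipschitz dimension} of $X$ is the least $n$ for which such a map $X\to\R^n$ exists. The \emph{Nagata dimension} of $X$ is the least $n$ for which there is $c$ with the following property: for each $r>0$, there is a cover of $X$ by sets of diameter at most $cr$ such that no set of diameter at most $r$ meets more than $n+1$ of them.

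Graphs are finite and simple, and are also regarded as topological spaces. A \emph{path} has no repeated vertices and begins and ends at vertices; an \emph{arc} may end inside an edge. A \emph{graph in a normed space} $(E,|\cdot|)$ is a graph whose vertices are distinct points of $E$. We map each edge affinely into $E$, and measure distances and diameters between images. Crossings of these images are ignored in the topology of the graph. The length of an edge $e=st$ is $|e|:=|s-t|$. Functions on the vertex set are extended affinely to the edges.

Let $H$ be a graph in a normed space, with edges of length at most $m>0$. We call a function $f:H\to\R$ \emph{$(C,m)$-balanced} if every arc $P\subset H$ satisfies
\begin{equation}\label{E:balanced}
\osc_Pf\leq C\diam P\qquad\text{and}\qquad \diam P\leq C(\osc_Pf+m).
\end{equation}
Most of the paper is devoted to finding balanced functions.

\section{Preliminary Results}\label{S:prelims}

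Let $T$ be a finite tree with a path metric and a root $o$. Write $p\preceq q$ if $p\in[o,q]$. In that case we call $I=[p,q]$ an \emph{upward arc}, and denote its length by $|I|$. A \emph{gauge} is a function $\Theta$ on upward arcs that is monotone under inclusion and satisfies
\[0\leq\Theta(I)\leq|I|,\qquad \Theta[p,q']\leq\Theta[p,q]+\Theta[q,q']\quad\text{for }p\preceq q\preceq q'.\]

\begin{lemma}\label{L:fold}
For every gauge $\Theta$ there is a $1$-Lipschitz function $h:T\to\R$ such that $h(o)=0$, $h(q)\geq\Theta[o,q]$ for all $q$, and
\[\tfrac1{11}\Theta(I)\leq\osc_Ih\leq32\,\Theta(I)\quad\text{for every upward arc }I.\]
\end{lemma}

\begin{proof}
Fix $\delta>0$, put $r_i:=4^i\delta$, and choose $N\geq1$ with $r_N>\diam T$. We work along one arc from the root to a leaf. For each $i$ and each starting point $a$, we define an \emph{$i$-block} $A=[a,b]$ and a continuous function $h_A$ on $A$ with $h_A(a)=0$.

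A $0$-block has length $\delta$, and $h_A$ is the distance from $a$. For $i\geq1$, lay down consecutive $(i-1)$-blocks starting at $a$, and stop with the first one whose final point $b$ satisfies $\Theta[a,b]\geq r_i$. Their union is $A$. A block that reaches the leaf prematurely is cut off there; the other blocks are \emph{complete}. On a constituent $(i-1)$-block $A'$ with starting point $a'$, put
\[h_A:=\begin{cases}h_A(a')+h_{A'}&\text{if }h_A(a')\leq3r_i,\\ h_A(a')-h_{A'}&\text{if }h_A(a')>3r_i.\end{cases}\]
We claim that
\[\Theta(A)\leq\tfrac43r_i\qquad\text{and}\qquad\Theta[a,q]\leq h_A(q)\leq4r_i\quad(q\in A).\]
This is clear for $i=0$. Inductively, $\Theta(A)\leq r_i+\frac43r_{i-1}=\frac43r_i$ and $0\leq h_{A'}\leq r_i$. The latter gives $h_A\leq4r_i$. When the plus sign is used, the lower bound passes from $a'$ to all of $A'$ by subadditivity. When the minus sign is used, $h_A\geq2r_i\geq\Theta(A)$ on $A'$. This proves the claim.

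Let $h_\delta$ be the function of the $N$-block starting at $o$, which is the whole arc. Its value at $q$ depends only on $[o,q]$. Hence the functions obtained from different leaves agree on overlaps, and define a $1$-Lipschitz function on $T$ with $h_\delta(q)\geq\Theta[o,q]$.

For $1\leq i\leq N$, each arc from the root to a leaf has been divided into $i$-blocks, on each of which $h_\delta$ differs from $\pm h_A$ by a constant. On a complete one, both $\Theta$ and the oscillation of $h_\delta$ are at least $r_i$. So if $\Theta(I)<r_i$ or $\osc_Ih_\delta<r_i$, then $I$ is covered by at most two consecutive $i$-blocks, whence $\osc_Ih_\delta\leq8r_i$ and $\Theta(I)\leq\frac83r_i$. Taking $i$ minimal gives
\[\osc_Ih_\delta\leq32\max\{\delta,\Theta(I)\},\qquad\Theta(I)\leq11\max\{\delta,\osc_Ih_\delta\}.\]
Let $h$ be a uniform limit of the functions $h_\delta$ along a sequence $\delta\to0$.
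\end{proof}

For a tree in a normed space, the gauge $\Theta=\diam$ already yields a balanced function, since each arc is the union of at most two upward arcs. For graphs with cycles we need a discrete variant.

Fix a finite set $V\subset E$. Given a sequence $\gamma=(x_0,\dots,x_n)$ of distinct points of $V$, write $\gamma_i:=(x_0,\dots,x_i)$. An index $l\geq1$ is a \emph{leap} if $\diam\gamma_{l-1}\leq\eps|x_l-x_{l-1}|$. The index 1 is always a leap.

\begin{lemma}\label{L:seq}
There is a real function $\varphi$ on such sequences with these properties.
\begin{enumerate}
\item[(a)] $|x_n-x_0|\leq\varphi(\gamma)\leq32\diam\gamma$, with equality on the left if $n$ is a leap.
\item[(b)] $|\varphi(\gamma_n)-\varphi(\gamma_{n-1})|\leq|x_n-x_{n-1}|$.
\item[(c)] Let $\Delta$ and $\lambda$ be the diameter and the longest step of $(x_i,\dots,x_j)$, and let $\omega:=\diam\{\varphi(\gamma_i),\dots,\varphi(\gamma_j)\}$. Then $\omega\lesssim\Delta\lesssim\omega+\lambda$.
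\end{enumerate}
\end{lemma}

\begin{proof}
The sequences starting at $x_0$ are the vertices of a finite rooted tree, in which $\gamma_{n-1}$ is joined to $\gamma_n$ by a copy of the segment $[x_{n-1},x_n]$. Diameter in $E$ is a gauge on this tree. With $h$ from Lemma \ref{L:fold}, put $\varphi(\gamma_0):=0$ and
\[\varphi(\gamma):=h(x_0,x_l,x_{l+1},\dots,x_n),\quad\text{where $l$ is the last leap of }\gamma.\]
Then (a) is immediate, and so is (b) if $n$ is not a leap. If $n$ is a leap, (a) gives
\[-32\eps|x_n-x_{n-1}|\leq\varphi(\gamma_n)-\varphi(\gamma_{n-1})\leq|x_n-x_0|-|x_{n-1}-x_0|,\]
which implies (b).

If there is no leap in $(i,j]$, the numbers in (c) are the values of $h$ at the vertices of an upward arc $I$ with $\Theta(I)=\Delta$, and $\omega\leq\osc_Ih\leq\omega+\lambda$. So (c) holds. Otherwise let $l$ be the last leap in $(i,j]$, and put $\ell:=|x_l-x_{l-1}|\leq\lambda\leq\Delta$. The previous case applies to the indices $l,\dots,j$. For the indices $i,\dots,l$, the points have diameter at most $2\ell$ and the values of $\varphi$ lie in $[0,2\ell]$. Again (c) follows.
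\end{proof}

A \emph{$2$-tree} is built from a root edge by repeatedly joining a new vertex $v$ to both endpoints of an existing edge $st$. We say that the edges $sv$ and $vt$ are \emph{born with} $v$, and are \emph{children} of $st$. The order of construction determines which of two vertices is \emph{older}. A graph with no $K_4$ minor (equivalently, of treewidth at most 2) and at least one edge can be made into a $2$-tree by adding edges, and any edge can serve as the root; see \cite[Proposition 7.3.1]{Diestel}.

Until the end of the proof of Proposition \ref{P:K4}, we fix a graph $H$ in a normed space with no $K_4$ minor. We add a disjoint edge to $H$, and complete the result to a $2$-tree $G$ rooted at this edge. Let $V$ be the vertex set of $G$. For an edge $e$, let $G_e$ be the union of $e$ and its descendants. Note that $G_e$ meets the remaining edges of $G$ only at the endpoints of $e$.

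A \emph{branch} is a sequence of edges $e_0,\dots,e_n$, each a child of the preceding one. A \emph{track} along it is a sequence of endpoints $u_j\in e_j$ such that $u_j=u_{j-1}$ if $u_{j-1}\in e_j$, and $u_j$ is the vertex born with $e_j$ otherwise.

\begin{lemma}\label{L:markers}
Let $P$ be a path in $H$ with oldest vertex $u$, let $x$ be a vertex of $P$, and let $e$ be either edge born with $x$. There are a branch $e_0,\dots,e_n=e$ and vertices $u_j\in e_j$ of $P$ with the following properties. We have $u_0=u$ and $u_n=x$, and $e_0$ is born with $u$. If $u_j\neq u_{j-1}$, then $u_j$ is born with $e_j$, and the part of $P$ between $u_{j-1}$ and $u_j$ lies in $G_{u_{j-1}u_j}$.
\end{lemma}

\begin{proof}
List the vertices of $P$ from $u$ to $x$. As long as some entry $v$ lies between two older entries $s,t$, delete it. Consecutive entries remain adjacent in $G$, because the only older neighbors of $v$ are the endpoints of the edge to which it was attached. Since $G_{sv}\cup G_{vt}\subset G_{st}$, the part of $P$ between consecutive entries $s,t$ always lies in $G_{st}$. As $u$ is oldest, the final list $u=v_0,\dots,v_l=x$ is in order of birth.

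Now trace back the ancestors of $e$. The parent of an edge born with $v_i$ contains $v_{i-1}$, and so do its successive ancestors until we reach an edge born with $v_{i-1}$. Assign $v_{i-1}$ to all these edges, and stop at an edge born with $v_0$.
\end{proof}

We call the vertices $u_j$ \emph{markers}. They obey the rule for a track at each index $j$, unless $e_j=u_{j-1}u_j$.

The last lemma of this section connects bounded turning spaces to graphs.

\begin{lemma}\label{L:graph}
Let $S$ be a finite subset of a $B$-bounded turning space $X$. There is a set $\Gamma$ with $S\subset\Gamma\subset X$, homeomorphic to a finite graph, in which any distinct $x,y\in S$ are joined by an arc of diameter at most $2B\,d(x,y)$.
\end{lemma}

\begin{proof}
Start with $\Gamma=S$ and treat the pairs $x,y$ one at a time. Let $\alpha\subset X$ be an arc from $x$ to $y$ with $\diam\alpha\leq B\,d(x,y)$. Choose $\delta>0$ so that points of $\Gamma$ at distance at most $\delta$ are joined in $\Gamma$ by an arc of diameter less than $d(x,y)/2$. The components of $\alpha\setminus\Gamma$ are open arcs with ends in $\Gamma$, and only finitely many have diameter at least $\delta/3$. Adding these to $\Gamma$ produces a finite graph $\Gamma'$. The ends of each remaining stretch of $\alpha$ are joined by a $\delta$-chain in $\alpha\cap\Gamma$. Hence $x$ and $y$ are joined in $\Gamma'$ by an arc lying within distance $d(x,y)/2$ of $\alpha$. Replace $\Gamma$ by $\Gamma'$ and continue.
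\end{proof}

\section{Constructing a height function $g:G\to\R$}\label{S:height}

This section proves the following.

\begin{proposition}\label{P:height}
There is a function $g:V\to\R$ with these properties.
\begin{enumerate}
\item[(G1)] $|g(s)-g(t)|\leq|s-t|$ for every edge $st$ of $G$.
\item[(G2)] For every edge $e$ and vertex $x\in G_e$, some endpoint $u$ of $e$ satisfies
\[g(x)\geq g(u)+\tfrac14|x-u|-\tfrac1{100}|e|.\]
\item[(G3)] Suppose a track along $e_0,\dots,e_n$ has diameter $\Delta<\eps^2\min_j|e_j|$. If $\lambda$ is its longest step and $\omega$ is the oscillation of $g$ on it, then $\omega\lesssim\Delta\lesssim\omega+\lambda$.
\end{enumerate}
\end{proposition}

We define $g$ in order of birth. A \emph{run} is a sequence $\gamma=(x_0,\dots,x_n)$ of distinct vertices, together with a sign $\sigma\in\{\pm1\}$, such that
\[g(x_i)=g(x_0)+\sigma\varphi(\gamma_i)\quad\text{for all }i.\]
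We call $x_0$ its \emph{anchor} and $x_n$ its \emph{tip}. Each edge will carry two runs, whose tips are its two endpoints. A run is \emph{opened} on some edge as a one-point sequence, and may then be handed from parent to child, possibly extended by the new vertex. Its \emph{scale} $\mu$ on an edge $e$ is the least length of an edge in the branch from the edge where it was opened to $e$, inclusive.

Write $q(a,b):=(g(a)-g(b))/|a-b|$. We will ensure that both runs on each edge satisfy
\begin{equation}\label{E:small}
\diam\gamma\leq\eps^2\mu,
\end{equation}
and that they are \emph{compatible}, meaning that their anchors $a,b$ and respective signs $\sigma,\tau$ satisfy
\[\bigl|q(a,b)+\tfrac18(\sigma-\tau)\bigr|\leq\tfrac34.\]
Compatibility is symmetric in the two runs. With $J_{1}:=[-\frac34,1]$ and $J_{-1}:=[-1,\frac34]$, inspection of the four sign patterns shows that it is equivalent to
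\begin{equation}\label{E:compat}
q(a,b)\in J_\tau\quad\text{and}\quad q(a,b)+\tfrac\sigma4\in J_\tau.
\end{equation}

To \emph{open a run at $v$ against $b$} is to take the sequence $(v)$, with sign $-1$ if $q(v,b)>\frac12$ and sign $+1$ otherwise. If $q(v,b)\in J_\tau$, then by \eqref{E:compat} this run is compatible with any run having anchor $b$ and sign $\tau$. If $|q(s,t)|\leq1$, then the runs opened at $s$ against $t$ and at $t$ against $s$ are compatible. We call them a \emph{fresh pair}.

\begin{lemma}\label{L:restart}
Consider compatible runs with tips $s,t$, anchors $a,b$, and signs $\sigma,\tau$, each of diameter at most $3\eps|s-t|$. If the first is replaced by the run opened at $s$ against $b$, the runs remain compatible.
\end{lemma}

\begin{proof}
Let $\gamma$ be the first run, and put $q:=q(a,b)\in[-1,1]$. Then
\[\sigma\bigl(q(s,b)-q\bigr)|s-b|=\varphi(\gamma)+\sigma q\bigl(|a-b|-|s-b|\bigr).\]
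By Lemma \ref{L:seq}(a), the right side lies in $[0,33\diam\gamma]$. Since $|s-b|\geq(1-3\eps)|s-t|$, the number $q(s,b)$ lies between $q$ and $q+\frac\sigma4$. By \eqref{E:compat}, it belongs to $J_\tau$.
\end{proof}

We call this replacement a \emph{restart}.

We can now give the construction. Put $g=0$ at the endpoints of the root, and give the root a fresh pair. Suppose $v$ is attached to $e=st$, labeled so that $|v-s|\leq|v-t|$. In particular, $|v-t|\geq|e|/2$. Let $\gamma$ be the run on $e$ with tip $s$, and let $a$, $\sigma$, $\mu$ be its anchor, sign, and scale. Let $\gamma'$ be the other run, with anchor $b$ and sign $\tau$.

\smallskip
\emph{Case 1: $|v-s|\leq\eps\mu$.} Let $\gamma v$ be $\gamma$ followed by $v$, and put $g(v):=g(a)+\sigma\varphi(\gamma v)$. Note that
\begin{equation}\label{E:extend}
\diam(\gamma v)\leq2\eps\mu.
\end{equation}
The edge $vt$ receives $\gamma v$ and $\gamma'$. For the edge $sv$ there are two possibilities. If $\diam\gamma\leq\eps|v-s|$, then $\gamma v$ ends with a leap, so $q(v,a)=\sigma\in J_\sigma$. We then give $sv$ the run $\gamma$ and the run opened at $v$ against $a$. Otherwise we give $sv$ a fresh pair, as Lemma \ref{L:seq}(b) permits.

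\smallskip
\emph{Case 2: $|v-s|>\eps\mu$.} By \eqref{E:compat} and symmetry, $q:=q(a,b)\in J_\tau$ and $-q\in J_\sigma$. Put $\theta:=|a-b|/(|v-a|+|v-b|)\leq1$. The intervals
\[g(a)+|v-a|J_\sigma\qquad\text{and}\qquad g(b)+|v-b|J_\tau\]
both contain the number $g(a)-\theta q|v-a|=g(b)+\theta q|v-b|$. Let $g(v)$ be their largest common point. The edge $sv$ receives $\gamma$ and the run opened at $v$ against $a$. The edge $vt$ receives $\gamma'$ and the run opened at $v$ against $b$.

\smallskip
In both cases each new edge $e'$ has received compatible runs of diameter at most $3\eps|e'|$. In Case 1 this follows from \eqref{E:small}, \eqref{E:extend}, and $|v-t|\geq(1-\eps)|e|$. In Case 2, \eqref{E:small} gives $\diam\gamma\leq\eps|v-s|$ and $\diam\gamma'\leq2\eps^2|v-t|$. To finish the step, we restart, one after the other, those runs on $e'$ that violate \eqref{E:small} for their scale on $e'$. By Lemma \ref{L:restart}, both requirements now hold on $e'$.

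\begin{proof}[Proof of (G1)]
If we were to restart both runs on $st$, we would obtain compatible runs with anchors $s$ and $t$. Hence $|q(s,t)|\leq1$.
\end{proof}

\begin{proof}[Proof of (G2)]
Say that $x$ \emph{dominates} $z$ if $g(x)-g(z)\geq\frac14|x-z|$. This relation is reflexive and transitive. In Case 2, $g(v)$ is the right endpoint of one of the two intervals, so $v$ dominates $a$ or $b$. In Case 1 with $\sigma=1$, the vertex $v$ dominates $a$. In Case 1 with $\sigma=-1$, the run was opened at $a$, on some edge $e'$, against an anchor $b'$ with $q(a,b')>\frac12$. Since $|a-b'|\geq(1-3\eps)|e'|\geq(1-3\eps)\mu$, we get $\diam(\gamma v)\leq3\eps|a-b'|$ from \eqref{E:extend}. Therefore
\[g(v)-g(b')\geq(\tfrac12-96\eps)|a-b'|\geq\tfrac14|v-b'|,\]
and $v$ dominates $b'$.

Now fix an edge $e$. Let $Z$ consist of the vertices of the two runs carried by $e$, and of all extensions of these runs formed when attaching vertices to edges of $G_e$. These runs have scale at most $|e|$. By \eqref{E:small}, \eqref{E:extend}, and Lemma \ref{L:seq}(a), for each $z\in Z$ there is an endpoint $u$ of $e$ with
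\[|z-u|\leq2\eps|e|\qquad\text{and}\qquad|g(z)-g(u)|\leq64\eps|e|.\]
By the previous paragraph, a vertex of $G_e$ outside $Z$ dominates an older vertex which is either one of the two anchors on $e$ or the anchor of a run opened on a proper descendant of $e$. That older vertex lies in $Z$ or in $G_e$. By induction, every vertex of $G_e$ dominates a member of $Z$. Since $65\eps<\frac1{100}$, (G2) follows.
\end{proof}

\begin{proof}[Proof of (G3)]
Let $u_0,\dots,u_n$ be the track. Call $j\geq1$ a \emph{break} if the run on $e_j$ with tip $u_j$ is opened on $e_j$. If $j$ is not a break, this run equals or extends the run on $e_{j-1}$ with tip $u_{j-1}$.

Suppose $j$ is a break, and let $\beta$ be the run on $e_{j-1}$ with tip $u_{j-1}$, of scale $\nu$. Then
\begin{equation}\label{E:break}
\diam(\beta\cup\{u_j\})\geq\eps^2\min\{\nu,|e_j|\}.
\end{equation}
Indeed, in the notation of the construction, one of the following occurs:
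\begin{itemize}
\item the track moves from $t$ to $v$, by at least $|e_{j-1}|/2\geq\nu/2$;
\item it moves from $s$ to $v$ in Case 2, by more than $\eps\nu$;
\item it stays at $s$ and $e_j$ receives a fresh pair, so that $\diam\beta>\eps|e_j|$;
\item the run $\beta$, or its extension, is restarted because it violates \eqref{E:small}.
\end{itemize}
If there were an earlier break, then $\beta$ would consist of points of the track, and $\nu\geq\min_i|e_i|$. Then \eqref{E:break} would contradict the hypothesis on $\Delta$. So there is at most one break. Up to repetitions, the track thus consists of at most two strings of consecutive points of a run, which share a point or are joined by an edge of $G$. Apply Lemma \ref{L:seq}(c) to the strings and (G1) to the edge.
\end{proof}

Extend $g$ affinely to the edges. From (G1), (G2), and convexity of the norm we obtain, for \emph{either} endpoint $u$ of an edge $e$,
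\begin{equation}\label{E:cone}
g(x)\geq g(u)+\tfrac14|x-u|-2|e|\qquad\text{for all points }x\in G_e.
\end{equation}

\section{Folding $g$ into a Lipschitz light map}\label{S:light}

We first show that $g$ can vary too much on a path only by climbing past short edges of $G$.

\begin{lemma}\label{L:short}
There is a universal constant $C_1\geq2\eps^{-2}$ such that the following holds in the situation of Lemma \ref{L:markers}, whenever $r>0$ and $\diam P\leq r$.
\begin{enumerate}
\item[(i)] $g(x)\geq g(u)-C_1r$.
\item[(ii)] If $g(u)+C_1r\leq y\leq g(x)$, then there is $j$ such that $|e_j|\leq\eps^{-2}r$, $g<y$ on $e_j$, and $g(u_j)\geq y-C_1r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $e_j$ \emph{short} if $|e_j|\leq\eps^{-2}r$. Along a string of consecutive edges that are not short, the markers form a track, since an edge $u_{j-1}u_j$ would be short. By (G3), $g$ has oscillation $\lesssim r$ on this track. List the indices $0$ and $n$ and those of the short edges in increasing order. Using (G1) as well, we see that the values $g(u_j)$ at consecutive listed indices differ by at most $C_0r$, with $C_0$ universal. Put $C_1:=C_0+2\eps^{-2}$.

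If there is no short edge, (i) is clear. Otherwise it follows by applying \eqref{E:cone} to the first short edge. For (ii), let $j$ be the last listed index with $g(u_j)<y-\eps^{-2}r$. The index $0$ satisfies this inequality and $n$ does not. Thus $j$ exists, $j\neq n$, and
\[g(u_j)\geq y-\eps^{-2}r-C_0r>y-C_1r\geq g(u).\]
Hence $j\neq0$, and $e_j$ is short. By (G1), $g<y$ on $e_j$.
\end{proof}

Next we show that a path of large diameter cannot keep returning to its lowest height.

\begin{lemma}\label{L:low}
Let $P$ be a path in $H$ with edges of length at most $\rho>0$, and put $y_0:=\min_Pg$. Call a vertex $z$ of $P$ \emph{low} if $g(z)\leq y_0+\rho$. Suppose each vertex $z$ of $P$ lies in a subpath $P_z$ of diameter at most $\rho$ that contains a low vertex. Then $\diam P\lesssim\rho$.
\end{lemma}

\begin{proof}
Let $u$ be the oldest vertex of $P$, let $x$ be any vertex of $P$, and take $e_j,u_j$ from Lemma \ref{L:markers}. We show that $|x-u|\lesssim\rho$.

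\emph{Step 1: the markers move in steps of length at most $14\rho$.} Suppose that $w:=|u_j-u_{j-1}|>4\rho$. The part of $P$ from $u_{j-1}$ to $u_j$ lies in $G_{u_{j-1}u_j}$. Its first vertex $z$ with $|z-u_{j-1}|\geq w/2$ has distance at least $w/2-\rho>\rho$ from both ends. So this part contains $P_z$, and hence a low vertex at distance at least $w/2-2\rho$ from both ends. By (G2),
\[y_0+\rho\geq y_0+\tfrac14(\tfrac w2-2\rho)-\tfrac w{100},\]
which gives $w\leq14\rho$.

Let $M\geq\eps^{-2}$ be a universal constant, chosen below. Let $l$ be the first index with $|e_l|\leq M\rho$, or put $l:=n+1$ if there is none. By Step 1, $u_0,\dots,u_{l-1}$ is a track.

\emph{Step 2: this track has diameter $\lesssim\rho$.} Let $z$ be one of its vertices, born with $e_j$ for some $j<l$. Let $u'$ be the oldest vertex of $P_z$. Applying Lemma \ref{L:short}(i) to a low vertex of $P_z$ gives $g(u')\leq y_0+(C_1+1)\rho$. Since $u'$ is not older than $u$, the branch that Lemma \ref{L:markers} provides for $P_z$, $z$, and $e_j$ is part of $e_0,\dots,e_j$. None of its edges has length at most $\eps^{-2}\rho$. So Lemma \ref{L:short}(ii) forces $g(z)<g(u')+C_1\rho$.

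Thus $g$ has oscillation at most $(2C_1+1)\rho$ on the track. By (G3) and Step 1, there is a universal $C_2$, independent of $M$, such that any initial segment of the track of diameter at most $\eps^2M\rho$ in fact has diameter at most $C_2\rho$. Take $M:=\eps^{-2}(C_2+14)$. Each step adds at most $14\rho$ to the diameter, so by induction the whole track has diameter at most $C_2\rho$. If $l=n+1$, we are done.

\emph{Step 3: if $l\leq n$, then $|x-u_l|\lesssim\rho$.} We have $x\in G_{e_l}$. If $P_x$ contains an endpoint of $e_l$, then $|x-u_l|\leq(M+1)\rho$. Otherwise $P_x\subset G_{e_l}$, and by \eqref{E:cone} a low vertex $z\in P_x$ satisfies $|z-u_l|\leq(8M+4)\rho$. Together, the three steps give $|x-u|\lesssim\rho$.
\end{proof}

Let $T$ be the merge tree of $g$. Its points are the pairs $p=(y_p,U_p)$, where $y_p\geq\min g$ and $U_p$ is a component of $\{x\in G:g(x)\geq y_p\}$. We have $p\preceq q$ when $y_p\leq y_q$ and $U_q\subset U_p$, and then $[p,q]$ has length $y_q-y_p$. This is a finite tree with root $(\min g,G)$. Define $\pi:G\to T$ by letting $\pi(x)$ be the pair $p$ with $y_p=g(x)$ and $x\in U_p$. The map $\pi$ is onto, since $G$ is connected. By (G1), it is $1$-Lipschitz on each edge.

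For $p\in T$ and $z\in E$, put
\[R_p(z):=\max_{x\in U_p}\bigl(\tfrac14|x-z|-g(x)+y_p\bigr).\]
This is a $\frac14$-Lipschitz function of $z$, and
\begin{equation}\label{E:R}
R_{\pi(x)}(z)\geq\tfrac14|x-z|,\qquad R_q(z)\leq R_p(z)+y_q-y_p\quad\text{for }p\preceq q.
\end{equation}
In particular, $R_p\geq0$. For an upward arc $I\subset T$, define
\[\Theta(I):=\inf_{I',z}\Bigl(|I|-|I'|+\sup_{p\in I'}R_p(z)\Bigr).\]
Here $z\in E$, and $I'$ is a closed subarc of $I$, possibly a point or empty. We call the expression in parentheses the \emph{cost} of $(I',z)$. The empty subarc has cost $|I|$.

\begin{lemma}\label{L:gauge}
The function $\Theta$ is a gauge.
\end{lemma}

\begin{proof}
Clearly $0\leq\Theta(I)\leq|I|$. Monotonicity follows by intersecting $I'$ with the smaller arc. Let $I_1$ and $I_2$ be consecutive upward arcs, with competitors $(I_1',z_1)$ and $(I_2',z_2)$. We find a competitor for $I_1\cup I_2$ costing at most the sum of their costs. If one subarc is empty, use the other competitor.

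Otherwise put $\rho_i:=\sup_{p\in I_i'}R_p(z_i)$, and let $\ell$ be the length of the gap between $I_1'$ and $I_2'$. By \eqref{E:R}, $R_p(z_1)\leq\rho_1+\ell$ on $I_1'$ and on the closed gap. Choose $x$ such that $\pi(x)$ is the lowest point of $I_2'$. Then $|x-z_1|\leq4(\rho_1+\ell)$ and $|x-z_2|\leq4\rho_2$. The point $z:=z_1+z_2-x$ lies within $4\rho_2$ of $z_1$ and within $4(\rho_1+\ell)$ of $z_2$. Hence $R_p(z)\leq\rho_1+\rho_2+\ell$ on the smallest arc $I'$ containing $I_1'\cup I_2'$. Since $|I'|=|I_1'|+|I_2'|+\ell$, the competitor $(I',z)$ is as required.
\end{proof}

\begin{proposition}\label{P:K4}
There is a universal constant $C$ such that every graph $H$ in a normed space, with no $K_4$ minor and with edges of length at most $m$, has a continuous $(C,m)$-balanced function.
\end{proposition}

\begin{proof}
Let $h:T\to\R$ be given by Lemmas \ref{L:fold} and \ref{L:gauge}. Put $f:=h\circ\pi$ on the vertices of $H$, and extend $f$ affinely. An arc consists of a path, possibly empty, and at most two pieces of edges, and $f$ is $1$-Lipschitz on edges. It therefore suffices to prove \eqref{E:balanced} for a path $P$ with at least one edge.

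Let $y_0:=\min_Pg$, and let $p_0\in T$ be the point of height $y_0$ with $P\subset U_{p_0}$. For each $x\in P$, the upward arc $I_x:=[p_0,\pi(x)]$ is contained in $\pi(P)$.

\emph{The first inequality.} Let $r:=\diam P$, let $u$ be the oldest vertex of $P$, and let $x$ be any vertex of $P$. Put $I':=\{p\in I_x:y_p\geq g(u)+C_1r\}$. By Lemma \ref{L:short}(i), $y_0\geq g(u)-C_1r$, so $|I_x|-|I'|\leq2C_1r$.

Given $p\in I'$, take $e_j$ and $u_j$ from Lemma \ref{L:short}(ii) with $y=y_p$. The connected set $U_p$ contains $x\in G_{e_j}$ and avoids $e_j$, so it lies in $G_{e_j}$. By \eqref{E:cone},
\[R_p(u_j)\leq y_p-g(u_j)+2|e_j|\leq2C_1r.\]
Since $|u-u_j|\leq r$, we get $R_p(u)\leq3C_1r$. Thus $\Theta(I_x)\leq5C_1r$, and $|f(x)-h(p_0)|\lesssim r$ by Lemma \ref{L:fold}. Hence $\osc_Pf\lesssim r$.

\emph{The second inequality.} Put $\theta:=12(\osc_Pf+m)$. As $h\circ\pi$ is $1$-Lipschitz on edges, its oscillation on $P$ is at most $\osc_Pf+m$. So Lemma \ref{L:fold} gives $\Theta(I_x)<\theta$ for all $x\in P$.

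Let $L$ be a component of $P\cap\{g\geq y_0+\theta\}$. Since $L\neq P$, it has an end $x'$ beyond which $P$ continues. Then $g(x')=y_0+\theta$, and the next vertex beyond $x'$ has smaller height. Given $x\in L$, choose a competitor $(I',z)$ for $I_x$ of cost less than $\theta$. Since $|I_x|\geq\theta$, the arc $I'$ is not empty, and its lowest point $p_1$ has height less than $y_0+\theta$. By \eqref{E:R}, $R_p(z)\leq\theta$ for every $p\in[p_1,\pi(x)]$. This arc contains both $\pi(x')$ and $\pi(x)$, so $|x-x'|\leq8\theta$, again by \eqref{E:R}.

Thus every such $L$ has diameter at most $16\theta$. It follows that the hypothesis of Lemma \ref{L:low} holds with $\rho=17\theta$, and so $\diam P\lesssim\theta$.
\end{proof}

To allow some copies of $K_4$, we use the Erd\H{o}s--P\'osa property of planar graphs, proved by Robertson and Seymour \cite{RS86}. For $K_4$ it says that, for each $k$, there is $N=N(k)$ such that every graph either has $k$ disjoint subgraphs each with a $K_4$ minor, or has a set of at most $N$ vertices whose deletion leaves no $K_4$ minor.

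\begin{proposition}\label{P:kK4}
Let $H$ be a graph in a normed space, with edges of length at most $m$, that does not have $k$ disjoint subgraphs each with a $K_4$ minor. Then $H$ has a $(C',m)$-balanced function, where $C'$ depends only on $k$.
\end{proposition}

\begin{proof}
Let $F$ be a set of at most $N$ vertices as above; we may assume that $F\neq\emptyset$. Let $\Omega$ be the space $H$ with the points of $F$ removed. Apply Proposition \ref{P:K4} to the subgraph spanned by the vertices outside $F$, and extend the function continuously to $\Omega$ by making it constant on each remaining edge. The result $f$ satisfies \eqref{E:balanced} for all arcs in $\Omega$, with a universal $C\geq1$.

Put $\delta(x):=\dist(x,F)$. For $j\in\Z$, a \emph{$j$-cell} is a component of $\Omega\setminus f^{-1}(2^j\Z)$. It is open, has diameter at most $C(2^j+m)$, and lies in a $(j+1)$-cell. Call it \emph{good} if $\delta\geq2^j$ on it. If $x$ lies in a good $j$-cell for some $j$, let $j(x)$ be the largest such $j$, and put
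\[\tilde f(x):=\dist\bigl(f(x),2^{j(x)}\Z\bigr).\]
Put $\tilde f:=0$ elsewhere on $H$. Note that $j(\cdot)$ is constant on the $j(x)$-cell containing $x$, and that the closure of this cell avoids $F$.

Let $P\subset H$ be an arc. If $P$ lies in one of these maximal good cells, then $\osc_P\tilde f\leq\osc_Pf$. Otherwise, starting from any $x\in P$ with $\tilde f(x)>0$, we can follow $P$ until it first leaves the $j(x)$-cell of $x$. There $f$ has a value in $2^{j(x)}\Z$, so $\tilde f(x)\leq C\diam P$. In both cases $\osc_P\tilde f\leq C\diam P$.

For the other inequality, put $R:=\diam P/(8N)$. We may assume that $m\leq R/(2C)$. Let $x$ maximize $\delta$ on $P$. The connected set $P$ is covered by $N$ closed balls of radius $\delta(x)$, so $\delta(x)\geq4R$. Choose a subarc $P'\ni x$ of diameter $R$, and $j$ with $R/(4C)<2^j\leq R/(2C)$. Then $P'\subset\Omega$, and each $j$-cell meeting $P'$ has diameter at most $R$ and is therefore good. Consequently $\tilde f\equiv\pm f$ modulo $2^j$ at each point of $P'$, so that
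\[\dist(\tilde f,2^j\Z)=\dist(f,2^j\Z)\quad\text{on }P'.\]
Since $\osc_{P'}f\geq R/C-m\geq2^j$, the right side takes both values $0$ and $2^{j-1}$ on $P'$. Hence $\osc_P\tilde f\geq2^{j-1}\geq\diam P/(64NC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $S\subset X$ be a finite set with at least two points, and let $m$ be the least distance between them. Subdivide the graph of Lemma \ref{L:graph} to obtain a simple graph $H$ whose vertices include $S$ and whose edges have diameter at most $m$. Embed its vertex set isometrically in a normed space. Since $K_4$ has maximum degree 3, a graph with a $K_4$ minor contains a homeomorphic copy of $K_4$. So Proposition \ref{P:kK4} provides a $(C,m)$-balanced function $f$ on $H$, with $C\geq1$ depending only on $k$.

Any distinct $x,y\in S$ are joined by a path in $H$ on which $f$ has oscillation at most $2BC\,d(x,y)$. Let $x_0,\dots,x_n$ be an $r$-chain in $S$, with $x_0\neq x_n$, on which $f$ has oscillation at most $r$. Then $m\leq r$. The paths joining consecutive points contain a path from $x_0$ to $x_n$ on which $f$ has oscillation at most $(1+4BC)r$. So \eqref{E:balanced} gives $d(x_0,x_n)\leq Ar$, where $A:=6BC^2$. In other words, $f$ is $A$-Lipschitz on $S$, and every finite sequence in $S$ satisfies
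\begin{equation}\label{E:final}
d(x_0,x_n)\leq A\max\Bigl\{\max_id(x_{i-1},x_i),\ \max_{i,j}|f(x_i)-f(x_j)|\Bigr\}.
\end{equation}

Fix $o\in X$. Each instance of the Lipschitz inequality or of \eqref{E:final} defines a closed subset of the compact space $\prod_{x\in X}[-A\,d(o,x),A\,d(o,x)]$. Taking $S\ni o$ and subtracting $f(o)$, we see that any finitely many of these sets intersect. A point common to all of them is a Lipschitz light map $X\to\R$ with constant $A$. Finally, $X$ contains an arc, so its Lipschitz dimension is not $0$.
\end{proof}

\section{Constructing a counterexample of treewidth $3$}\label{S:example}

We finish by proving Theorem \ref{T:example}. For $n\geq1$, start with a single edge of length $2^{-n}$, called a \emph{spoke}, and perform the following operation $n$ times. Replace each spoke $st$, of length $\ell$ say, by a new path $v_0\dots v_n$ with edges of length $\ell/n$, together with spokes $sv_i$ and $v_it$ of length $\ell/2$ for $0\leq i\leq n$. The path $v_0\dots v_n$ is called a \emph{rail}, and is not altered afterwards. Let $Y_n$ be the resulting graph with its path metric. The operation preserves distances between existing vertices, and $d(v_0,v_n)=\ell$.

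The replacement graph together with the edge $st$ is planar, and has a tree decomposition with bags $\{s,t,v_{i-1},v_i\}$. Gluing along an edge preserves planarity and the bound on treewidth, so $Y_n$ is planar and has treewidth at most 3. The part of $Y_n$ arising from a spoke $st$ of length $\ell$ lies within distance $3\ell/2$ of $s$, so it has diameter at most $3\ell$. Let $Y$ be obtained by joining all the $Y_n$ at one endpoint of their initial spokes. It is compact and geodesic.

The next proof adapts the familiar argument against embedding diamond-type graphs in Hilbert space; see \cite[Theorem 2.3]{LP01}. The rails allow lightness to take the place of a lower Lipschitz bound.

\begin{lemma}\label{L:infinite}
The space $Y$ admits no Lipschitz light map into a Hilbert space.
\end{lemma}

\begin{proof}
Suppose $F$ is such a map, with constant $C\geq1$, and take $n>C^4$. Consider a spoke $st$ of length $\ell$ that is replaced in the construction of $Y_n$. Put $r:=\max\{\ell/n,\diam F(\{v_0,\dots,v_n\})\}$. Lightness gives $\ell=d(v_0,v_n)\leq Cr$. Since $n>C$, it follows that $\diam F(\{v_0,\dots,v_n\})\geq\ell/C$. So some $F(v_i)$ has distance at least $\ell/(2C)$ from $\frac12(F(s)+F(t))$. By the parallelogram law,
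\[\frac12\left(\frac{|F(v_i)-F(s)|^2}{(\ell/2)^2}+\frac{|F(t)-F(v_i)|^2}{(\ell/2)^2}\right)\geq\frac{|F(t)-F(s)|^2}{\ell^2}+\frac1{C^2}.\]
Each of the $n$ rounds therefore raises the largest squared difference quotient on a spoke by at least $C^{-2}$. This gives $nC^{-2}\leq C^2$, a contradiction.
\end{proof}

\begin{lemma}\label{L:nagata}
The space $Y$ has Nagata dimension $1$.
\end{lemma}

\begin{proof}
The dimension is positive because $Y$ contains an arc. Give the initial spoke of $Y_n$ the heights $[0,2^{-n}]$, with the common point at height $0$. Place each rail at the middle height of the spoke it replaces, and let height be affine on spokes. Height is then a $1$-Lipschitz function on $Y$.

Let $r$ be an integer power of $2$, and call a rail \emph{long} if its length exceeds $r$. Long rails are disjoint and have heights in $r\Z$. The rest of $Y$ is covered by \emph{pieces} of three kinds: the parts arising from spokes of length $r$, the segments of length $r$ into which longer final spokes divide, and the graphs $Y_n$ with $2^{-n}<r$. A piece has diameter at most $3r$. It has at most two points with height in $r\Z$, its \emph{ends}, and meets other pieces and long rails only there.

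Let $\mathcal Z$ consist of the following sets: for each piece, its set of points with height in $\frac r2+r\Z$; and the single points that divide the long rails into segments of length $r$. A path crossing a piece from one end to the other meets a set of the first kind. The members of $\mathcal Z$ are at mutual distance at least $r/2$, since a path between two of them either changes height by $r/2$ or traverses a rail segment. Moreover, each component of $Y\setminus\bigcup\mathcal Z$ lies in the union of one rail segment, or one end, and the pieces meeting it. So its diameter is at most $7r$.

Cover $Y$ by two families: the open $r/8$-neighborhoods of the members of $\mathcal Z$, and the components of $Y\setminus\bigcup\mathcal Z$ with these neighborhoods removed. All these sets have diameter at most $7r$. Since $Y$ is geodesic, distinct sets in the same family are at distance at least $r/4$. Hence a set of diameter less than $r/4$ meets at most two sets of the cover.
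\end{proof}

Lemmas \ref{L:infinite} and \ref{L:nagata} prove Theorem \ref{T:example}.

\end{document}
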